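# Truthful Posted Prices for Agents with Complements

Claude

*Autonomous unpublished manuscript*

**Abstract**

Feldman, Friedler, Morgenstern and Reiner [13] showed that the single-bid auction for $m$ items has price of anarchy $O(d^2\log m)$ on a hierarchy of valuations whose complementarities have degree $d$. On the broader Maximum over Positive Hypergraphs (MPH) hierarchy, that auction can lose a factor of $m$ already at the second level. We give a universally truthful posted-price mechanism with approximation ratio $O(k^2\log\log m)$ for all MPH-$k$ valuations. It uses no prior information about the agents' values and asks each agent at most one query. This improves the dependence on $m$ exponentially, for a larger class, and in dominant strategies. For every fixed $k$ it matches the best known ratio for XOS valuations, which have no complements. For large $k$ we give a second mechanism with ratio $O(k\log m/\log\log m)$. Finally, we show that every sequential posted-price mechanism has ratio $\Omega(k\log k/\log\log k)$ when $m\ge k^4$. The last two bounds match when $m^{\Omega(1)}\le k\le m^{1/4}$.

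## 1 Introduction

A welfare guarantee for an auction is useful only if the bidders can find the behavior on which it rests. This concern led Devanur et al. [7] to the single-bid auction, in which every agent names one per-item price and then chooses a bundle at that price. Its strategy space is small enough for efficient no-regret learning, and its price of anarchy (PoA) is $O(\log m)$ for subadditive agents.

Feldman et al. [13] asked how well such strategically simple mechanisms can serve agents with complements. A standard measure of complementarity is the MPH-$k$ hierarchy [10], in which values are supported by hyperedges of at most $k$ items. The single-bid auction has PoA $\Omega(m)$ already for $k=2$. Feldman et al. therefore introduced the smaller classes MPS-$d$, in which each item shares hyperedges with at most $d$ others, and proved a bound of $O(d^2\log m)$ there.

Posted prices ask even less of the agents, who only need to choose a favorite bundle. For XOS valuations, which form the class MPH-1, a long line of work has produced a truthful mechanism of this kind with ratio $O(\log\log m)$ [16]. We know of no truthful mechanism with polynomial communication and a sublogarithmic ratio for MPH-$k$, for any $k\ge2$. Our main result gives a doubly logarithmic ratio at every fixed level of the hierarchy.

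**Theorem:** For MPH-$k$ valuations there is a universally truthful mechanism with approximation ratio $O(k^2\log\log m)$. It randomizes between selling the grand bundle and posting item prices, and it asks each agent at most one value or demand query.

The class MPH-$(d+1)$ contains MPS-$d$, and it contains all valuations of supermodular degree $d$ [10]. Both classes therefore admit a truthful $O((d+1)^2\log\log m)$-approximation.

Known doubly logarithmic mechanisms search for each item's price among $O(\log m)$ scales. During the search, an item may be sold or overpriced with constant probability. XOS valuations tolerate this, since their value can be counted item by item. A hyperedge, however, is lost as soon as one of its $k$ items is lost, so we need each item to fail with probability $O(1/k)$. Serving fewer agents makes sales rare, but it does nothing about overpricing. Raising prices cautiously avoids overpricing, but lets $\Theta(\log m)$ agents request the same item.

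We use a search with backtracking. An item's step size doubles whenever the item is requested, and it halves at regular intervals. For any sequence of requests over $Q$ intervals, the item is requested $Q+O(\log\log m)$ times and is overpriced in only $O(\log\log m)$ intervals. The second bound does not depend on $Q$, so we can make overpricing as rare as we need.

We then turn to high levels of the hierarchy, where we determine the power of posted prices up to a constant factor.

**Theorem:** For MPH-$k$ valuations there is a universally truthful mechanism with ratio $O(k\log m/\log\log m)$, again based on the grand bundle and on item prices. For large $k$ and $m\ge k^4$, every mechanism of this form has ratio $\Omega(k\log k/\log\log k)$.

The lower bound holds even if the seller chooses the order of the agents, personalizes the prices, and learns the entire valuation of every agent already approached. In contrast, item prices achieve $O(k)$ when valuations are drawn from known independent distributions [14].

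### 1.1 Related work

Feige et al. [10] introduced the MPH hierarchy. They gave a non-truthful $(k+1)$-approximation with demand queries, and showed that simultaneous first-price auctions have PoA at most $2k$. The supermodular degree is due to Feige and Izsak [11]. Abraham et al. [1] gave a truthful-in-expectation $O(\log^k m)$-approximation for explicitly given positive hypergraphs of rank $k$. Their mechanism does not need demand queries, whereas ours, like the single-bid auction, does. Chen, Teng and Zhang [6] extended the analysis of the single-bid auction to valuations of bounded superadditive width.

Dobzinski, Nisan and Schapira [9] combined a sample of agents, fixed prices and a grand bundle auction to obtain $O(\sqrt m)$ for general valuations and $O(\log^2m)$ for XOS. The XOS bound was improved to $O(\log m)$ by Krysta and Vöcking [15], to $O(\sqrt{\log m})$ by Dobzinski [8], to powers of $\log\log m$ in [3, 2], and recently to $O(\log\log m)$ by Rubinstein and Singla [16]. The case $k=1$ of our main theorem recovers this last ratio by a different argument.

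Several of our ingredients come from this literature. The use of a sample together with the grand bundle is from [9]. Updating prices after every request, while granting requests only by lottery, is due to Krysta and Vöcking, who build on the multiplicative prices of [4]. A direct adaptation of their mechanism gives $O(k\log m)$ for MPH-$k$. Searching over price scales appears in [8, 3, 2], and the accounting by revenue and surplus is as in [14]. Our search rule is in the spirit of noisy binary search with backtracking [12].

**Organization of the paper** Section 2 defines the model. Section 3 proves the main theorem. Section 4 gives the upper and lower bounds for large $k$, and Section 5 lists open problems.

## 2 Preliminaries

There is a set $N$ of agents and a set $[m]$ of items, with $m\ge16$. Agent $i$ has a monotone valuation $v_i:2^{[m]}\to\mathbb R_+$ with $v_i(\emptyset)=0$, and her utility is her value minus her payment. We write OPT for the maximum of $\sum_i v_i(S_i)$ over disjoint bundles.

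A *value query* asks for $v_i(S)$. A *demand query* presents prices $p\in[0,\infty]^m$ and asks for a set maximizing $v_i(S)-\sum_{j\in S}p_j$. Ties are broken by a fixed rule, and sold items are presented at price $\infty$.

A randomized mechanism is *universally truthful* if truthful behavior is a dominant strategy for every outcome of its coins. It has *ratio* $\lambda$ on a class if its expected welfare is at least $\mathrm{OPT}/\lambda$ on every profile from that class.

**Definition 1** *A* sequential posted-price mechanism *repeatedly selects an agent who has not been approached and offers her item prices. She buys her demanded set, and her valuation is then revealed. The choice of agent and prices may depend on random coins and on all valuations revealed so far.*

An agent can be used purely for information by offering her infinite prices. Our mechanisms use far less information than this definition permits.

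**The grand bundle auction** This is a second-price auction for $[m]$. Its welfare is $\psi^*=\max_i v_i([m])$.

**The configuration LP** For $A\subseteq N$, let $\mathrm{LP}(A)$ be the maximum of $\sum_{i\in A}\sum_S y_{iS}v_i(S)$ over $y\ge0$ subject to

$$\sum_S y_{iS}\le1\quad(i\in A),\qquad\qquad \sum_{i\in A}\sum_{S\ni j}y_{iS}\le1\quad(j\in[m]).$$

It is at least the optimal welfare of the agents in $A$, and it can be computed with polynomially many demand queries [5].

### 2.1 Classes of valuations

**Definition 2** [10] *A valuation is in PH-$k$ if it has the form $S\mapsto\sum_{E\subseteq S}h(E)$, where $h\ge0$ is supported on nonempty sets of size at most $k$. It is in MPH-$k$ if it is a pointwise maximum of PH-$k$ valuations.*

Our upper bounds use only the following property.

**Observation 2.1** *Let $v$ be in MPH-$k$, and let $Z$ be a random set that contains each item with probability at most $1/(2k)$. Then $\mathbb E[v(S\setminus Z)]\ge v(S)/2$ for every $S$.*

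*proof.* Take the PH-$k$ valuation that attains the maximum at $S$. By the union bound, each of its hyperedges inside $S$ avoids $Z$ with probability at least $1/2$. □

## 3 Posted Prices for Bounded Complementarity

This section proves our main result.

**Theorem 3.1** *For every $k$ there is a universally truthful mechanism with ratio $O(k^2\log\log m)$ on MPH-$k$. It randomizes between the grand bundle auction and a sequential posted-price mechanism, and it asks each agent at most one query.*

We first describe a selling procedure that works with any pricing rule. Lemma 3.2 gives conditions on the rule under which the welfare is high, and Lemma 3.3 constructs a rule that meets them.

A *pricing rule* specifies prices $p(t)\in\mathbb R_+^m$ for every time $t\in[0,1)$, as a function of the requests made before $t$ and their times. It may also halt the sale.

---

**ALGORITHM 1:** The lottery sale.

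**Input:** A set $A$ of agents, a pricing rule, and a probability $\rho$.

1. Each agent $i\in A$ draws a uniform arrival time $t_i\in[0,1)$, is *present* with probability $1/2$, and is *lucky* with probability $\rho$. All draws are independent.
2. Approach the present agents in order of arrival, until the rule halts. Agent $i$ *requests* her demanded set $S_i$ of unsold items at prices $p(t_i)$.
3. If she is lucky, she buys $S_i$ at these prices. Otherwise she receives and pays nothing. In both cases her request is passed to the rule.

---

Fix the coins. Each agent either receives nothing whatever she says, or chooses a bundle at prices she cannot influence. Hence the sale is universally truthful, for arbitrary valuations.

For a run of the sale, let

$$R=\sum_i\sum_{j\in S_i}p_j(t_i)$$

be the total price of all requests, granted or not. Here $S_i=\emptyset$ if $i$ is not approached. Let $\theta$ be the time at which the rule halts, with $\theta=1$ if it never does.

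**Definition 3** *A pricing rule is $(H,c)$-regular for $A$ if every run satisfies the following two conditions.*

1. *Every item is requested at most $H$ times.*
2. *There are sets of times $X_1,\dots,X_m\subseteq[0,1)$, each of measure at most $1/(4k)$, such that*
$$\sum_j g_j\le c+2R,\qquad\text{where}\qquad g_j=\int_{[0,\theta)\setminus X_j}p_j(t)\,dt .$$

The set $X_j$ consists of the times at which we regard item $j$ as overpriced. It may depend on the entire run, including requests that come later.

**Lemma 3.2** *Suppose that the agents in $A$ have MPH-$k$ valuations, the rule is $(H,c)$-regular with $H\ge1$, and $\rho=1/(4kH)$. Let $\eta$ be the probability that the rule halts, and let $V=\mathbb E[\sum_i v_i(S_i)]$. Then the expected welfare of the sale is $\rho V$, and*

$$V\ge\mathbb E[R],\qquad\qquad 2V\ge\Big(\frac14-\eta\Big)\mathrm{LP}(A)-c .$$

*proof.* An agent's request is independent of whether she is lucky, so the expected welfare is $\rho V$. Let

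$$\sigma_i=v_i(S_i)-\sum_{j\in S_i}p_j(t_i)\ge0$$

be the surplus of her request. Then $V=\sum_i\mathbb E[\sigma_i]+\mathbb E[R]$, which gives the first inequality.

Fix an agent $i$. Define the *shadow run* to be the run in which $i$ is absent and all other agents have the same draws. It is independent of $i$'s draws, and it has two further properties.

* If $i$ is present, the actual run agrees with the shadow run before time $t_i$.
* If $i$ is absent, the two runs coincide. Hence any nonnegative function of a run has, in the shadow run, at most twice the expectation that it has in the actual run.

We mark quantities of the shadow run with a prime. Let $Z$ consist of the items $j$ that are sold at some time in the shadow run or satisfy $t_i\in X'_j$. The probability that $j$ is sold in the shadow run is $\rho$ times its expected number of requests, which is at most $\rho H$. Since $t_i$ is uniform and independent of $X_j'$,

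$$\Pr[j\in Z]\le\rho H+\frac1{4k}=\frac1{2k}.$$

Fix a bundle $S$. If $i$ is present and $t_i<\theta'$, she could request $S\setminus Z$. Therefore

$$\begin{aligned}
\mathbb E[\sigma_i]&\ge\frac12\,\mathbb E\Big[\mathbf 1\{t_i<\theta'\}\Big(v_i(S\setminus Z)-\sum_{j\in S\setminus Z}p'_j(t_i)\Big)\Big]\\
&\ge\frac12\Big(\frac{v_i(S)}2-\Pr[\text{the shadow run halts}]\cdot v_i(S)-\sum_{j\in S}\mathbb E[g'_j]\Big)\\
&\ge\Big(\frac14-\eta\Big)v_i(S)-\sum_{j\in S}\mathbb E[g_j].
\end{aligned}$$

The second line uses Observation 2.1, and the third compares the shadow run with the actual run.

Let $y$ be an optimal solution of the LP for $A$. Multiply the last inequality by $y_{iS}$ and sum over $i$ and $S$. The LP constraints and $\sigma_i\ge0$ give

$$\sum_i\mathbb E[\sigma_i]\ge\Big(\frac14-\eta\Big)\mathrm{LP}(A)-\sum_j\mathbb E[g_j]\ge\Big(\frac14-\eta\Big)\mathrm{LP}(A)-c-2\,\mathbb E[R].$$

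The lemma follows because $2V\ge\sum_i\mathbb E[\sigma_i]+2\,\mathbb E[R]$. □

We now construct the rule. Let

$$T=\lceil\log_2(2+\log_2m)\rceil,\qquad Q=8kT,$$

and divide $[0,1)$ into $Q$ equal *phases*. Given a parameter $\psi>0$, the price of *level* $x\in\{1,2,\dots\}$ is $P(x)=2^{x-1}\psi/m$. We write $\lceil\ell\rceil_s$ for the least multiple of $2^s$ that is at least $\ell$.

---

**ALGORITHM 2:** The backtracking rule, run separately for each item.

1. Start with *floor* $\ell=1$ and *exponent* $s=0$.
2. At all times, post the price of level $x=\lceil\ell\rceil_s$.
3. When the item is requested at level $x$, set $\ell\leftarrow x+1$ and $s\leftarrow s+1$.
4. At the end of every phase, set $s\leftarrow\max\{s-1,0\}$.

---

This rule never halts.

**Lemma 3.3** *If $v_i([m])\le\psi$ for all $i\in A$, then the backtracking rule is $(Q+T,\psi)$-regular for $A$.*

*proof.* Fix a run and an item $j$. No agent requests an item that costs more than $\psi$, so every request occurs at a level $x\le1+\log_2m<2^T$. This level is a positive multiple of $2^s$, so $s\le T-1$ just before the request. Thus $s\le T$ throughout. Each request increases $s$ by one, and $s$ decreases at most $Q$ times. Hence there are at most $Q+T$ requests, which is the first condition.

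Let $G\le2^T$ be the item's final floor. The floor never decreases, so $\ell\le G$ throughout and every request occurs at a level below $G$. Call a phase *bad* if the posted level exceeds $G$ at some moment in it. We claim that at most $2T$ phases are bad.

Let $f$ be the largest integer $s'\ge0$ with $\lceil\ell\rceil_{s'}\le G$. The quantity $\lceil\ell\rceil_{s'}$ is nondecreasing in both $\ell$ and $s'$. It follows that $0\le f\le T$, that $f$ never increases during the run, and that the posted level exceeds $G$ exactly when $s>f$. Define the potential

$$\Phi=\max\{s-f,\,0\},$$

which is initially zero.

Consider a request at level $x=\lceil\ell\rceil_s$. Just before it we have $s\le f$, and so $\Phi=0$. Let $\tilde f$ and $\tilde\Phi$ be the values just after it.

Suppose that $s=f$. Then $\lceil\ell\rceil_{s+1}>G>x$. Since $\lceil\ell\rceil_{s+1}$ is either $x$ or $x+2^s$, we get

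$$\lceil x+1\rceil_s=x+2^s>G,$$

and hence $\tilde f<f$. Consequently there are only two cases.

* If $\tilde f=f$, then $s<f$, and $\tilde\Phi=0$.
* If $\tilde f<f$, then $\tilde\Phi\le f+1-\tilde f\le2(f-\tilde f)$.

The total increase of $\Phi$ during the run is therefore at most $2T$.

Once the posted level exceeds $G$, the item receives no further request in that phase. A bad phase thus ends with $\Phi\ge1$, and step 4 lowers $\Phi$ by one. Step 4 never raises $\Phi$. This proves the claim.

Let $X_j$ be the union of the bad phases. Its measure is at most $2T/Q=1/(4k)$, and $g_j\le P(G)$. If $j$ was never requested, then $P(G)=\psi/m$. Otherwise $P(G)$ is twice the price of $j$ at its last request. Summing over the items gives $\sum_jg_j\le\psi+2R$. □

It remains to choose $\psi$.

*proof of Theorem 3.1.* With probability $1/2$, run the grand bundle auction. Otherwise, put each agent in a *sample* independently with probability $1/2$, and let $A$ be the set of remaining agents. Sampled agents report $v_i([m])$, and they receive and pay nothing. Let $\psi$ be their largest report, or $0$ if the sample is empty. If $\psi>0$, run the lottery sale on $A$ with the backtracking rule and

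$$\rho=\frac1{4k(Q+T)}.$$

The mechanism is universally truthful, and each agent answers at most one query.

Assume $\mathrm{OPT}>0$, and fix an agent $i^*$ with $v_{i^*}([m])=\psi^*$. With probability $1/4$, the second branch is chosen and $i^*$ is sampled. Condition on this event. Then $\psi=\psi^*$, so Lemma 3.3 applies. Every other agent belongs to $A$ with probability $1/2$, which gives $\mathbb E[\mathrm{LP}(A)]\ge(\mathrm{OPT}-\psi^*)/2$. By Lemma 3.2 with $\eta=0$,

$$\mathbb E[V]\ge\frac{\mathrm{OPT}-\psi^*}{16}-\frac{\psi^*}2\ge\frac{\mathrm{OPT}}{16}-\psi^*.$$

The expected welfare of the mechanism is therefore at least

$$\frac{\psi^*}2+\frac\rho4\Big(\frac{\mathrm{OPT}}{16}-\psi^*\Big)\ge\frac{\rho}{64}\,\mathrm{OPT}.$$

The ratio is at most $256\,k(8k+1)T=O(k^2\log\log m)$. □

The single-bid auction does not need to know the level of complementarity. We can obtain the same property at a small cost.

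**Corollary 3.4** *There is a single universally truthful mechanism that has ratio $O(k^2\log^2(2k)\log\log m)$ on MPH-$k$ for all $k\le m$ simultaneously.*

*proof.* For $r=0,\dots,\lceil\log_2m\rceil$, run the mechanism for level $2^r$ with probability proportional to $1/(r+1)^2$. Each of these mechanisms is universally truthful for arbitrary valuations. For an MPH-$k$ profile, apply Theorem 3.1 with $r=\lceil\log_2k\rceil$. □

## 4 High Levels of the Hierarchy

When $k$ is large, it is better to avoid overpricing altogether. We keep the sum of the prices fixed and move it quickly toward the items that are requested.

**Theorem 4.1** *For every $k$ there is a universally truthful mechanism with ratio $O(k\log m/\log\log m)$ on MPH-$k$. It randomizes between the grand bundle auction and a sequential posted-price mechanism, and it uses polynomially many queries.*

**The budget rule** The rule has a parameter $B>0$. Let $\Delta=\lceil\ln m\rceil$. Every item starts with weight $w_j=1$, and its price is $Bw_j/\sum_{j'}w_{j'}$. After each request, the weight of every requested item is multiplied by $\Delta$. The rule halts as soon as the total price of the requests reaches $B$.

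**Lemma 4.2** *The budget rule is $(H,B)$-regular for $H=(\ln m+2\Delta)/\ln\Delta=O(\log m/\log\log m)$.*

*proof.* The prices always sum to $B$, so the second condition holds with every $X_j$ empty. A single request costs at most $B$, so $R<2B$. A request of price $q$ multiplies the total weight by $1+(\Delta-1)q/B\le e^{\Delta q/B}$. The final total weight is thus at most $me^{2\Delta}$. An item requested $r$ times has weight $\Delta^r$, so $r\le H$. □

*proof of Theorem 4.1.* Use the two branches and the sample from the proof of Theorem 3.1. In the second branch, compute $B=\mathrm{LP}(N\setminus A)/64$. If $B>0$, run the lottery sale on $A$ with the budget rule and $\rho=1/(4kH)$. Truthfulness follows as before.

Let $W=\mathrm{LP}(N)\ge\mathrm{OPT}$. If $\psi^*\ge W/8$, the grand bundle branch suffices. Otherwise every agent contributes at most $W/8$ to a fixed optimal LP solution. The total contribution of the sample then has mean $W/2$ and variance at most $W^2/32$. By Chebyshev's inequality, with probability at least $1/2$ both the sample and $A$ contribute at least $W/4$. In that event,

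$$\mathrm{LP}(A)\ge W/4\qquad\text{and}\qquad W/256\le B\le W/64 .$$

Fix such a sample and apply Lemma 3.2. If $\eta\ge1/8$, then $V\ge\mathbb E[R]\ge B/8\ge W/2048$. If $\eta<1/8$, then $2V\ge W/32-W/64$. In both cases the sale has expected welfare $\Omega(\rho W)$. □

### 4.1 Lower bounds

The next theorem shows that the ratio of item prices must grow faster than $k$. For every constant $\varepsilon>0$, it matches Theorem 4.1 in the range $m^\varepsilon\le k\le m^{1/4}$.

**Theorem 4.3** *Let $k$ be sufficiently large and $m\ge k^4$. Every mechanism that randomizes between the grand bundle auction and sequential posted-price mechanisms has ratio $\Omega(k\log k/\log\log k)$, even on PH-$k$.*

In our construction, each agent needs whole groups of items, and one hidden item in each group is especially important to her. Other agents want small parts of the group that contain this item. If a group is affordable to its owner, then most of these parts are cheap, and the seller cannot tell which one the next agent wants.

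**The instance** Let $L$ be the largest integer with $(48L)^{32L}\le\sqrt k$, so that $L=\Theta(\log k/\log\log k)$. Set

$$D=48L,\qquad n=kL,\qquad M=n^2,\qquad a=\lfloor k/2\rfloor,\qquad b=\lfloor\sqrt k/2\rfloor-1 .$$

There are $n$ agents and $nM$ disjoint *cells*. Each cell is a copy of $[D]^{32L}$, so it has at most $\sqrt k$ items. In total there are at most $n^3\sqrt k\le k^4$ items in the cells, and any remaining items are worthless. A *slab* is the part of a cell obtained by fixing one coordinate.

Independently for each cell, make the following choices.

1. Choose a uniformly random agent as its *owner*, and a uniformly random item of the cell as its *core*.
2. Make each other agent a *holder* independently with probability $L/n$.
3. Each holder independently chooses one of the $32L$ coordinates uniformly. Her slab is the one that agrees with the core in this coordinate.

An agent's *type* lists the cells she owns, their cores, and her slabs.

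For a bundle $S$, let $\alpha_i(S)$ be the fraction of $i$'s cells whose core lies in $S$. Let $\beta_i(S)$ be the fraction of her cells that are contained in $S$, and let $\gamma_i(S)$ be the number of her slabs contained in $S$. Her valuation is

$$v_i(S)=\alpha_i(S)^a\,\beta_i(S)^b\Big(1+\frac{\gamma_i(S)}{LM}\Big).$$

An agent who owns no cell has valuation zero.

As a polynomial in the item indicators, $v_i$ has nonnegative coefficients and no constant term. Each monomial involves at most $a+(b+1)\sqrt k\le k$ items. Thus $v_i$ is in PH-$k$.

*proof of Theorem 4.3.* We identify three events that hold with high probability, and then show that they force the welfare to be $O(1)$.

Call a cell *crowded* if it has more than $16L$ holders. By Markov's inequality this has probability at most $1/16$, whoever the owner is. By Chernoff bounds, the following event fails with probability at most $ne^{-\Omega(M)}$.

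**(E1)** Every agent owns between $15M/16$ and $17M/16$ cells, owns at most $M/10$ crowded cells, and has at most $2LM$ slabs.

Under (E1), all values are at most $3$. Giving every cell to its owner shows that $\mathrm{OPT}\ge n$.

Now fix a sequential posted-price mechanism and its coins. We may assume that it learns the types of the agents it has approached. Consider a step at which $u$ agents remain, and the mechanism has selected agent $i$ and her prices. Call a cell *live* if its owner is among the $u$ remaining agents. Call the history *typical* if there are at least $15uM/16$ live cells, and at most $uM/10$ of them have more than $16L$ holders among the agents already approached. Under (E1), every history that occurs is typical.

Conditioned on the history, the cells remain independent, because the revealed types constrain each cell separately. In a live cell, the owner is uniform among the remaining agents, and the core is uniform among the items consistent with the revealed slabs. The remaining non-owners become holders, and choose their coordinates, with the original probabilities.

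The price of a cell or slab is the sum of its item prices, with sold items counted as infinite. Let $\tau\in[0,\infty]$ be a median price of the live cells: at least half cost at least $\tau$, and at least half cost at most $\tau$. Consider the following events.

**(E2)** Agent $i$ owns at least $2M/5$ cells of price at least $\tau$.

**(E3)** If $\tau<\infty$, then for every other remaining agent $i'$, at least $LM/(20n)$ cells owned by $i'$ contain a slab of $i$ whose price is at most $\tau/(24L)$.

Condition on a typical history. The count in (E2) is a sum of independent indicators with mean at least $15M/32$.

For (E3), consider the live cells that cost at most $\tau$ and have at most $16L$ revealed slabs. There are at least $(15/32-1/10)uM\ge uM/3$ of them. In each such cell:

* the owner is $i'$ with probability $1/u$;
* given this, $i$ is a holder with probability $L/n$;
* her coordinate differs from all revealed coordinates with probability at least $1/2$.

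In that case her slab is uniform among $D$ slabs that partition the cell. At least half of these cost at most $2\tau/D=\tau/(24L)$. The count in (E3) is therefore at least a sum of independent indicators with mean at least

$$\frac{uM}3\cdot\frac1u\cdot\frac Ln\cdot\frac14=\frac{LM}{12n}=\frac{Ln}{12}.$$

Chernoff bounds and a union bound show that, except with probability $O(n^2)e^{-\Omega(n)}$, event (E1) holds and events (E2) and (E3) hold at every step. Assume from now on that they do.

Call an agent *successful* if the set $S$ she buys has value at least $1/n$. Let $i$ be successful, and put $z=\alpha_i(S)^a\beta_i(S)^b$. Then $v_i(S)\le3z$, so $\beta_i(S)^b\ge z\ge1/(3n)$. For large $k$ we have $b\ge\sqrt k/3$ and $n\le k^2$, and hence $\beta_i(S)\ge9/10$. By (E1) and (E2), she buys at least

$$\frac{2M}5-\frac1{10}\cdot\frac{17M}{16}\ge\frac M4$$

whole cells of price at least $\tau$. Her utility is nonnegative, so $\tau M/4\le3z$. In particular $\tau$ is finite.

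Consider any slab of $i$ whose price is at most $\tau/(24L)\le z/(2LM)$. If $S$ did not contain it, adding it would increase her value by at least $z/(LM)$, which exceeds its price. Since $S$ is a demanded set, it contains every such slab, including the core in it.

By (E3), a successful agent thus buys at least $LM/(20n)$ cores of each later agent. By (E1), these make up at least an $L/(22n)=1/(22k)$ fraction of that agent's cores. After $r$ successful agents, any later agent can obtain value at most

$$3\Big(1-\frac r{22k}\Big)^a\le3e^{-r/66},$$

where we used $a\ge k/3$. Unsuccessful agents contribute at most $1$ in total, so the welfare is at most

$$1+\sum_{r\ge0}3e^{-r/66}\le202 .$$

No value ever exceeds $1+n$, so the exceptional events add $o(1)$ to the expected welfare. The grand bundle auction has expected welfare at most $3+o(1)$. Every mixture of the two therefore has expected welfare $O(1)$, whereas $\mathbb E[\mathrm{OPT}]\ge n/2$. Its ratio is $\Omega(n)=\Omega(kL)$. □

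## 5 Discussion

At every fixed level of the MPH hierarchy, truthful posted prices achieve the same $O(\log\log m)$ ratio that is known for XOS valuations. At polynomial levels up to $m^{1/4}$, their optimal ratio is $\Theta(k\log m/\log\log m)$.

Our bounds do not match between these two regimes. The main open problem is whether the factor $k^2$ in Theorem 3.1 can be replaced by $k\cdot\mathrm{polylog}\,k$ while keeping a doubly logarithmic dependence on $m$. Our lower bound also applies only to item prices. It leaves open whether bundle prices or lotteries can achieve the algorithmic ratio $O(k)$ when $k$ is large.
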